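\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[hmargin=2.5cm,vmargin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\dd}[1]{\,\mathrm{d}#1}
\DeclareMathOperator{\sinc}{sinc}

\begin{document}

\title[The two-step ratio of the Laplace--Pólya integral]{A short proof of the lower bound on the two-step ratio of the Laplace--Pólya integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $J_n(r)=\frac1\pi\int_{-\infty}^\infty \sinc^n t\,\cos(rt)\dd t$ be the Laplace--Pólya integral. Ambrus and Gárgyán bounded the ratio $J_n(r+2)/J_n(r)$ from below at integer values of $r$, by an induction that requires the analysis of a large bivariate polynomial. We give a short, self-contained proof of their theorem, including its equality case. We show that the relative difference of the two terms in Thompson's recursion lies below an explicit cubic; the inductive step comes down to $(n-1)(n+2)\geq n^2$. The resulting bound is strictly stronger than the original one for $1\leq r\leq n-2$, and the improvement carries over to Eulerian numbers.
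\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the \emph{Laplace--Pólya integral}
\begin{equation}\label{eq:J}
J_n(r):=\frac1\pi\int_{-\infty}^\infty \sinc^n t\cdot\cos(rt)\dd t .
\end{equation}
Here $n\geq2$ is an integer, $r$ is real, and $\sinc t=(\sin t)/t$ with $\sinc 0=1$. Our aim is to show in a simple way that $J_n$ cannot decrease too quickly along the integers.

\subsection{Historical background}

The probabilistic meaning of \eqref{eq:J} goes back to Laplace~\cite{Laplace}. By Fourier inversion, $\frac12J_n$ is the continuous density of the sum of $n$ independent uniform random variables on $[-1,1]$. In particular,
\begin{equation}\label{eq:support}
J_n(-r)=J_n(r),\qquad J_n(r)>0\ \text{ for }|r|<n,\qquad J_n(r)=0\ \text{ for }|r|\geq n.
\end{equation}
Thompson~\cite{Thompson} proved the recursion
\begin{equation}\label{eq:rec}
2nJ_{n+1}(x)=(n+1-x)J_n(x-1)+(n+1+x)J_n(x+1),
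\end{equation}
valid for $n\geq2$ and real $x$. To verify it, note that the function $2t\sinc^{n+1}t\cdot\cos(xt)$ tends to $0$ as $t\to\pm\infty$, and integrate its derivative, which is
\[
\sinc^nt\cdot\Big((n+1-x)\cos\big((x-1)t\big)+(n+1+x)\cos\big((x+1)t\big)-2n\sinc t\cdot\cos(xt)\Big).
\]
Our proof uses no properties of $J_n$ other than \eqref{eq:support} and \eqref{eq:rec}.

Estimates of $J_n$ are of interest in both geometry and combinatorics. By a formula of Pólya~\cite{Polya}, $\sqrt nJ_n(0)$ is the volume of the central section of the $n$-dimensional unit cube orthogonal to a main diagonal. Bartha, Fodor and González Merino~\cite{BFG} showed that this volume increases with $n$ for $n\geq3$, and Pournin~\cite{Pournin} extended their analytic method to non-central sections. On the combinatorial side, the work of Lesieur and Nicolas~\cite{LN} on the largest Eulerian numbers gives
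\begin{equation}\label{eq:LN}
\frac n{n+1}<\frac{J_{n+2}(0)}{J_n(0)}<\frac{n+1}{n+2}
\end{equation}
for even $n\geq4$.

In their study of locally extremal sections of the cube, Ambrus and Gárgyán estimated the two-step ratio $J_n(r+2)/J_n(r)$ from above~\cite{AG24} and from below~\cite{AG25}. The lower estimate, which is the main result of the latter article, reads as follows.

\begin{theorem}[{\cite[Theorem 1.2]{AG25}}]\label{th:AG}
For all integers $n\geq4$ and $-1\leq r\leq n-2$,
\begin{equation}\label{eq:c}
\frac{J_n(r+2)}{J_n(r)}\geq c_{n,r}:=\frac{(n-r)^2}{(n+r+2)^2}\cdot\frac{(4n-7r-8)(4n+3r+6)}{(4n+7r+6)(4n-3r)},
\end{equation}
with equality exactly when $r=-1$.
\end{theorem}

The proof in \cite{AG25}, which is the only earlier one that we know of, is an induction on $n$ based on \eqref{eq:rec}. Its inductive step requires the positivity of a polynomial of degree six in $n$ and of degree three in $(r+1)^2$. This is obtained by estimating the discriminant of a derivative, which is a sextic in $n$ with coefficients of up to nine digits.

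\subsection{New results}

We derive Theorem~\ref{th:AG} from a stronger estimate that is easier to prove.

\begin{theorem}\label{th:main}
For all integers $n\geq3$ and $0\leq r\leq n-2$,
\begin{equation}\label{eq:b}
\frac{J_n(r+2)}{J_n(r)}>b_{n,r}:=\frac{(n-r)^2}{(n+r+2)^2}\cdot\frac{n^2-(r+1)(n+r+2)}{n^2+(r+1)(n-r)}.
\end{equation}
\end{theorem}

We will see that $b_{n,0}=c_{n,0}$, while $b_{n,r}>c_{n,r}$ for $1\leq r\leq n-2$. For large $n$, the new bound stays positive up to $r\approx\frac{\sqrt5-1}{2}n$, compared with $r\approx\frac47n$ for \eqref{eq:c}.

We take two things from Ambrus and Gárgyán~\cite{AG24,AG25}: the scheme of an induction on $n$ that uses the hypothesis at the two neighbouring arguments, and the squared factor in \eqref{eq:b}. The simplification comes from the statement to which the induction is applied. We show that the relative difference of the two summands in \eqref{eq:rec} is bounded by an odd cubic polynomial. The inductive step then reduces to $(n-1)(n+2)\geq n^2$, and no initial values of $J_n$ have to be computed.

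Both theorems are proved in Section~\ref{sec:proof}. In Section~\ref{sec:cons} we record the consequences for central values and for Eulerian numbers.

\section{Lower bound via a cubic majorant}\label{sec:proof}

Let $n\geq2$ and $0\leq x\leq n$ be integers. By \eqref{eq:rec}, the two fractions below add up to $2$, so we may define $T_n(x)$ by
\begin{equation}\label{eq:T}
1+T_n(x)=\frac{(n+1-x)J_n(x-1)}{nJ_{n+1}(x)},\qquad
1-T_n(x)=\frac{(n+1+x)J_n(x+1)}{nJ_{n+1}(x)}.
\end{equation}
Then $-1<T_n(x)\leq1$ by \eqref{eq:support}, and
\begin{equation}\label{eq:ratio}
\frac{J_n(x+1)}{J_n(x-1)}=\frac{n+1-x}{n+1+x}\cdot\frac{1-T_n(x)}{1+T_n(x)}.
\end{equation}
The map $s\mapsto\frac{1-s}{1+s}$ is strictly decreasing on $(-1,\infty)$, so our task is to bound $T_n(x)$ from above. Put
\[
p_n(x):=\frac{2x}{n}-\frac{x^3-x}{n^2(n+1)}\qquad\text{and}\qquad q_n(x):=n^2+x(n+1-x).
\]
Since $(n+1+x)q_n(x)=n^2(n+1)+(2n^2+2n+1)x-x^3$ and $p_n$ is odd, we have
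\begin{equation}\label{eq:factor}
1\pm p_n(x)=\frac{(n+1\pm x)\,q_n(\pm x)}{n^2(n+1)}.
\end{equation}

\begin{proposition}\label{prop:cubic}
For all integers $n\geq2$ and $0\leq x\leq n$, we have $T_n(x)\leq p_n(x)$. The inequality is strict if $n\geq3$ and $x\geq1$.
\end{proposition}

\begin{proof}
We first settle the extreme values of $x$, for every $n$. As $J_n$ is even, $T_n(0)=0=p_n(0)$. If $x\in\{n-1,n\}$, then $J_n(x+1)=0$, so $T_n(x)=1$. In this case
\[
q_n(-x)=n^2-x(n+1+x)\leq n(2-n),
\]
so \eqref{eq:factor} gives $p_n(x)\geq1$, with strict inequality for $n\geq3$.

These cases cover $n=2$ completely. Suppose that the statement holds for some $n\geq2$. To prove it for $n+1$, it remains to consider $1\leq x\leq n-1$. Divide the second formula of \eqref{eq:T} at $x-1$ by the first one at $x+1$. The common factor $J_n(x)>0$ cancels, and we obtain
\begin{align*}
\frac{J_{n+1}(x+1)}{J_{n+1}(x-1)}
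&=\frac{n-x}{n+x}\cdot\frac{1-T_n(x-1)}{1+T_n(x+1)}\\
&\geq\frac{n-x}{n+x}\cdot\frac{1-p_n(x-1)}{1+p_n(x+1)}
=\frac{n+2-x}{n+2+x}\cdot\frac{(n-x)\,q_n(1-x)}{(n+x)\,q_n(1+x)}
\end{align*}
by the induction hypothesis and \eqref{eq:factor}. The inequality holds whatever the sign of $1-p_n(x-1)$, because $1-T_n(x-1)\geq0$ and $1+T_n(x+1)>0$. From $q_n(1\pm x)=n^2+(1\pm x)(n\mp x)$ we get
\[
(n\pm x)\,q_n(1\pm x)=\big(n^2(n+1)-x^2\big)\pm x\big(2n^2-x^2\big),
\]
where both bracketed expressions are positive. Comparison with \eqref{eq:ratio} for $n+1$ therefore yields
\[
T_{n+1}(x)\leq\frac{x(2n^2-x^2)}{n^2(n+1)-x^2}
=\frac{2x}{n+1}-\frac{(n-1)x^3}{(n+1)\big(n^2(n+1)-x^2\big)}.
\]
Finally, since $(n-1)(n+2)\geq n^2$,
\[
T_{n+1}(x)<\frac{2x}{n+1}-\frac{(n-1)x^3}{n^2(n+1)^2}
\leq\frac{2x}{n+1}-\frac{x^3}{(n+1)^2(n+2)}<p_{n+1}(x).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
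Let $x=r+1$, so that $1\leq x\leq n-1$. By \eqref{eq:ratio}, Proposition~\ref{prop:cubic} and \eqref{eq:factor},
\[
\frac{J_n(r+2)}{J_n(r)}>\frac{n+1-x}{n+1+x}\cdot\frac{1-p_n(x)}{1+p_n(x)}
=\Big(\frac{n+1-x}{n+1+x}\Big)^2\cdot\frac{q_n(-x)}{q_n(x)}=b_{n,r}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:AG}]
For $r=-1$, both sides of \eqref{eq:c} equal $1$. For $0\leq r\leq n-2$, strict inequality follows from Theorem~\ref{th:main} once we show that $b_{n,r}\geq c_{n,r}$. Let $x=r+1$ and
\[
u=n-1-\frac{x^2-1}{n+1},\qquad v=n-1-\frac{21(x^2-1)}{16n+24}.
\]
Then
\[
q_n(\pm x)=(n+1)(u\pm x)\quad\text{and}\quad(4n-1\pm7x)(4n+3\mp3x)=(16n+24)(v\pm x).
\]
Thus, apart from their common positive first factor, $b_{n,r}$ and $c_{n,r}$ are equal to
\[
\frac{u-x}{u+x}=1-\frac{2x}{u+x}\qquad\text{and}\qquad\frac{v-x}{v+x}=1-\frac{2x}{v+x},
\]
respectively. Here $v+x>0$, because $4n-1+7x$ and $4n+3-3x$ are positive. Moreover, $21(n+1)>16n+24$ shows that $u\geq v$, with equality only for $x=1$. Hence $b_{n,r}\geq c_{n,r}$, with equality only for $r=0$.
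\end{proof}

The choice of $p_n$ has a simple explanation: it is the unique odd cubic with $p_n(1)=\frac2n$ and $p_n(n+1)=1$. The first condition reproduces the bound \eqref{eq:c} at $r=0$. The second one creates the linear factors in \eqref{eq:factor}, which cancel against those of \eqref{eq:ratio} in the inductive step.

\section{Consequences for central values and Eulerian numbers}\label{sec:cons}

By \eqref{eq:rec} and \eqref{eq:T},
\[
J_{n+2}(0)=\frac{n+2}{n+1}J_{n+1}(1)=\frac{n+2}{n+1}\cdot\frac{J_n(0)}{1+T_n(1)}.
\]
Hence the case $x=1$ of Proposition~\ref{prop:cubic}, namely $T_n(1)<\frac2n$, is precisely the lower estimate in \eqref{eq:LN} for every $n\geq3$. This recovers its extension to odd $n$, which was derived in \cite{AG25} and also follows from \cite{BFG}.

Next, let $A(m,l)$ denote the Eulerian number that counts the permutations of $\{1,\ldots,m\}$ with exactly $l-1$ ascents. We use the classical identity
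\begin{equation}\label{eq:Euler}
A(m,l)=m!\,J_{m+1}(2l-m-1),
\end{equation}
see e.g.\ \cite[Section 3]{AG24}. Taking $n=m+1$ and $r=2l-m-1$ in Theorem~\ref{th:main} sharpens the lower bound of \cite[Corollary 4.1]{AG25}.

\begin{corollary}
If $m\geq3$ and $l$ are integers with $\frac m2<l\leq m-1$, then
\[
\frac{A(m,l+1)}{A(m,l)}>\Big(\frac{m-l+1}{l+1}\Big)^2\cdot\frac{(m+1)^2-2(2l-m)(l+1)}{(m+1)^2+2(2l-m)(m-l+1)}.
\]
\end{corollary}

Identity \eqref{eq:Euler} also gives a meaning to $T_n$. For $x=2l-n-1$ with $0\leq x\leq n$, the formulae \eqref{eq:T} become
\[
\frac{1+T_n(x)}2=\frac{(n-l+1)A(n-1,l-1)}{A(n,l)},\qquad
\frac{1-T_n(x)}2=\frac{l\,A(n-1,l)}{A(n,l)}.
\]
These are the backward transition probabilities of the Eulerian triangle, which are familiar from the boundary theory of number triangles~\cite{GO,GP}. Proposition~\ref{prop:cubic} bounds their difference by $p_n(x)$.

\end{document}
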